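# Non-uniqueness of entropy solutions and non-convergence of vanishing viscosity for the hyperbolic Keller–Segel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame and Dalibard constructed entropy solutions of the hyperbolic Keller–Segel model as limits of subsequences of viscous approximations. They left open whether entropy solutions are unique and whether the whole viscous family converges. We show that both answers are negative in every dimension $N\ge2$, on every smooth bounded domain and every flat torus. We construct a stationary entropy solution that can also start to move, at any time, without violating any entropy inequality. With this fixed datum, one sequence of viscosities selects the stationary solution and another selects a moving one. Non-uniqueness also occurs for data in $BV$ if $N\ge3$, and in $W^{s,1}$, for any $s<1$, if $N=2$.

## 1. Introduction

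Let $\Omega$ be a smooth bounded domain of $\mathbb R^N$ or a flat torus. Consider

$$
\partial_tu+\operatorname{div}(g(u)\nabla S)=\varepsilon\Delta u,\qquad -\Delta S+S=u,\qquad g(u)=u(1-u), \tag{1}
$$

with datum $0\le u_0\le1$. We impose Neumann conditions on $S$ and, when $\varepsilon>0$, on $u$. For $\varepsilon>0$ there is a unique solution $u^\varepsilon$.

The case $\varepsilon=0$ is the hyperbolic Keller–Segel model. An *entropy solution* is a function $0\le u\le1$ such that, for all convex $\eta\in C^2$ and $q'=g'\eta'$,

$$
\partial_t\eta(u)+\operatorname{div}(q(u)\nabla S)+(u-S)(q-g\eta')(u)\le0 \tag{2}
$$

in the weak sense, with initial value $\eta(u_0)$.

### Previous results

Dolak and Schmeiser [8] treated the limit $\varepsilon\to0$ for $N=1$ using $BV$ bounds. In general dimension the basic result is the following.

**Compactness theorem** (Perthame–Dalibard [12, Theorems 2.1, 2.2 and Remark 4.1]). *Let $\varepsilon_k\to0$, and let data $0\le u_{0,k}\le1$ converge in $L^1$ to $u_0$. A subsequence of the corresponding solutions of (1) converges in $L^1((0,t)\times\Omega)$, for every $t$, to an entropy solution with datum $u_0$.*

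Uniqueness and convergence of the full family are among the questions that, in the words of [12], "are left open and seem difficult". Further work has given partial positive results.

- Ben Belgacem and Jabin [2] obtained quantitative compactness estimates.
- For regular data the problem is locally well posed [3, 13], and the inviscid limit has been studied in that setting [14]. Shocks can form in finite time [10].
- Chodron de Courcel [4] proved uniqueness of $BV$ entropy solutions, and convergence at rate $\sqrt\varepsilon$, when $\nabla S$ is replaced by $K*u$ with $K\in L^\infty\cap BV$. This excludes the Keller–Segel kernel for $N\ge2$.
- For a repulsive Coulomb model with nonlinear mobility, Chodron de Courcel and Elbar [5] proved weak–strong uniqueness. They record general uniqueness as open for that model too.

The non-uniqueness discussed in [11] concerns wave profiles with a common far field, not solutions with a common initial datum.

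Failure of selection by vanishing viscosity is known for linear transport by a prescribed rough velocity field [1, 6, 9]. In (1) the velocity is log-Lipschitz and is generated by the solution. Only the initial datum can be chosen.

### New results

**Theorem A.** *Let $N\ge2$. There are a set $E\Subset\Omega$, a time $T>0$ and sequences $\varepsilon_k^-,\varepsilon_k^+\to0$ with the following properties. The function $1_E$ is a stationary entropy solution, and the solutions of (1) with $u_0=1_E$ satisfy:*

1. *$\sup_{t\le T}\|u^{\varepsilon_k^-}(t)-1_E\|_{L^1}\to0$;*
2. *$u^{\varepsilon_k^+}$ converges in $L^1_{\rm loc}([0,\infty);L^1(\Omega))$ to an entropy solution $u$ with*

$$
\int_0^t\!\!\int_\Omega u(1-u)>0\qquad\text{for every }t>0. \tag{3}
$$

*In particular, there is no $t>0$ for which the family $u^\varepsilon$ converges in $\mathcal D'((0,t)\times\Omega)$.*

**Theorem B.** *If $N\ge3$, there is a datum $1_E\in BV(\Omega)$ with a continuum of entropy solutions. If $N=2$, then for every $s\in(0,1)$ there is such a datum in $W^{s,1}(\Omega)$.*

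### The mechanism

An indicator $1_E$ is a stationary entropy solution when $\nabla S$ points into $E$. We attach small ellipsoidal *combs* to a convex core. A comb consists of thin layers of period $\lambda$, alternately full and empty, almost parallel to $\nabla S$.

A tiny transversal change of $\nabla S$ opens a rarefaction on one side of each layer. The intermediate densities then carry mass along the layers, which changes $\nabla S$ again. By Newton's theorem on the potential of an ellipsoid, this feedback has a definite sign. The activity $a(t)=\int_0^t\int g(u)$ of the comb satisfies an inequality of the form
$$a''\gtrsim\lambda^{-1}(a+\text{incoming signal}).$$
Each comb sets off a coarser one, and the delays are summable. For Theorem A we add combs that melt at prescribed viscosities. Some start the cascade and others suppress it.

Using widely separated scales to make two sequences of viscosities behave differently is an idea from [6, 9]. The logarithmic Gronwall argument in Lemma 8 is of Yudovich type [15].

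## 2. Estimates for viscous solutions

Fix a ball $B$ of diameter less than $1/3$ with $2B\Subset\Omega$. Put $\omega(s)=s\log(1/s)$, and let $\varphi_h$ be a standard mollifier at scale $h$. Integrals over $\partial F$ are taken over the reduced boundary, and $n$ is the outer normal.

Let $\Gamma$ be the fundamental solution, $\Delta\Gamma=\delta_0$. Let $G$ be the Green function of $1-\Delta$ in $\Omega$. For $x\in\bar B$ and $y\in\Omega$,

$$
|\nabla_x^i\nabla_y^jG|\le C|x-y|^{2-N-i-j}\qquad(1\le i+j\le3).
$$

For $x,y\in\bar B$,

$$
G=-\Gamma(x-y)+H(x,y),\qquad |\nabla_x\nabla_y^jH|\le C|x-y|^{2-N-j}\quad(j=0,1). \tag{4}
$$

These bounds hold because $G$ is the Bessel kernel plus a smooth function. Write $M=\nabla_x\nabla_yG$. Its leading part is $\nabla^2\Gamma(x-y)$.

We call $b=\nabla(1-\Delta)^{-1}u$ the *field* of $u$. If $0\le u\le1$, then $|b|\le C$, $|\operatorname{div}b|\le1$, and

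$$
|b(x)-b(y)|\le C_0\,\omega(|x-y|)\qquad(x,y\in\bar B). \tag{5}
$$

On this class of densities, $u\mapsto b$ is continuous from $L^1$ to $C(\bar B)$.

Now let $u$ solve (1) with $\varepsilon>0$ and $u_0=1_E$, and let $t\le1$. Set

$$
w=u-u_0,\qquad b_0=b(0),\qquad \beta=b-b_0,\qquad J(t)=\int_0^tg(u)b\,dt'.
$$

Note that $0\le g(u)\le|w|$. Multiplying (1) by $u$ gives $\varepsilon\int_0^1\int|\nabla u|^2\le C$. Hence, for Lipschitz $\phi$,

$$
\int w(t)\phi=\int J(t)\cdot\nabla\phi-\varepsilon\int_0^t\!\!\int\nabla u\cdot\nabla\phi
=\int J(t)\cdot\nabla\phi+O(\sqrt\varepsilon\,\|\nabla\phi\|_\infty). \tag{6}
$$

Let $Q(u)=\int_0^u(g')^2$, so that $Q(1)=1/3$. Multiplying (1) by $g'(u)\phi$, with $\phi$ compactly supported, gives

$$
\int g(u(t))\phi=\int_0^t\!\!\int\Big[Q(u)\operatorname{div}(b\phi)-(gg')(u)\phi\operatorname{div}b+2\varepsilon|\nabla u|^2\phi-\varepsilon\nabla g(u)\cdot\nabla\phi\Big]. \tag{7}
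$$

Let $\vartheta_s(z)=\vartheta(|z|/s)$ be a smooth cutoff, equal to $0$ for $|z|\le s$ and to $1$ for $|z|\ge2s$. Define

$$
M_s(x,y)=\nabla_y\big(\vartheta_s(x-y)\nabla_xG(x,y)\big).
$$

Then $|\nabla_x^jM_s|\le C(s+|x-y|)^{-N-j}$ for $j=0,1$.

**Lemma 1.** *For $x\in\bar B$ and small $s>0$,*

$$
|\beta(t,x)|\le Cs+C\int\frac{|J(t,y)|\,dy}{(s+|x-y|)^N}+\frac{C\varepsilon t}{s}.
$$

*In particular, $|\beta(t,x)|\le C(\omega(t)+\varepsilon)$ for small $t$.*

*Proof.* We have $\beta=\int\nabla_xG\,w\,dy$. The part with the factor $1-\vartheta_s$ is $O(s)$. For the other part, apply (6) to $\phi=\vartheta_s\nabla_xG$. This function satisfies the Neumann condition and $\|\Delta_y\phi\|_{L^1}\le C/s$, so the viscous term is $O(\varepsilon t/s)$. For the last claim, take $s=t$ and use $|J|\le Ct$. ∎

**Lemma 2.** *Let $h\ge\sqrt\varepsilon$ be small and let $W\ge0$ be Lipschitz. Let $F\Subset B$ have perimeter $\mathsf P<\infty$ in the $2h$-neighbourhood of $\operatorname{supp}W$. Then $X(t)=\int|u(t)-1_F|\,W$ satisfies*

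$$
X(t)-X(0)\le\frac12\int_0^t\!\!\int_{\partial F}W(b\cdot n)_++C\int_0^t\!\!\int g(u)|\nabla W|+C\|W\|_{W^{1,\infty}}(1+\mathsf P)\,\omega(h).
$$

*Proof.* Since $0\le u\le1$, we have $X(t)-X(0)=\int(1-2\cdot1_F)Ww$. Replacing $1_F$ by $f=1_F*\varphi_h$ costs at most $Ch\mathsf P\|W\|_\infty$. Apply (6) to $\phi=(1-2f)W$.

The terms in which the gradient falls on $W$ are bounded by $C\iint g(u)|\nabla W|+C\sqrt\varepsilon\|\nabla W\|_\infty$. On $\operatorname{supp}W$ we have $\|\nabla f\|_{L^1}\le\mathsf P$ and $\|\Delta f\|_{L^1}\le C\mathsf P/h$. After an integration by parts, the other viscous term is therefore at most $C\varepsilon\|W\|_{W^{1,\infty}}\mathsf P/h$.

The remaining term is the time integral of

$$
-2\int g(u)Wb\cdot\nabla f=2\int_{\partial F}\int g(u(x))\,W(x)b(x)\cdot n(y)\,\varphi_h(x-y)\,dx\,d\mathcal H^{N-1}(y).
$$

Replace $W(x)b(x)$ by $W(y)b(y)$ using (5), and use $0\le g\le1/4$. ∎

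## 3. The initial datum

### 3.1. The core

We use the classical formula for the potential of an ellipsoid (see, for example, [7]). If $K$ is centred at $0$ and has semi-axes $l_i$, then $\nabla(\Gamma*1_K)(x)=\mathsf A_Kx$ in $K$. The symmetric matrix $\mathsf A_K$ has the same axes as $K$, with eigenvalues

$$
\mu_i=\frac{l_1\cdots l_N}{2}\int_0^\infty\frac{ds}{(l_i^2+s)\prod_j(l_j^2+s)^{1/2}}.
$$

The interior Hessian $\mathsf A_K$ is invariant under translations and dilations of $K$. The formula shows that

$$
l_1>l_2\quad\Longrightarrow\quad1<\mu_2/\mu_1<l_1^2/l_2^2. \tag{8}
$$

**Lemma 3.** *There are a convex open set $E_0\Subset B$, points $p^\pm\in\partial E_0$, a linear hyperplane $\Pi$ and a unit vector $e\in\Pi$ with the following properties. Near $p^\pm$, the boundary $\partial E_0$ coincides with $p^\pm+\Pi$. Let $\bar b$ be the field of $1_{E_0}$, and let $v=\bar b(p^+)/|\bar b(p^+)|$. Define $\nu$ by $\nu\cdot v=0$ and $\nu\cdot z=e\cdot z$ for $z\in\Pi$. Then:*

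*(a) $\bar b\cdot n\le-c<0$ on $\partial E_0$;*

*(b) $\nu\cdot\nabla^2\Gamma(e)v>0$;*

*(c) $\nu\cdot M(p^+,p^-)\bar b(p^-)<0$;*

*(d) $\nu\cdot\mathsf A_Kv>0$ for $K=\{\xi v+z:\ z\in\Pi,\ \xi^2+|z|^2<1\}$.*

*Proof.* First replace $G$ by $-\Gamma$ and take the ellipsoid with semi-axes $2,1,\dots,1$. Its field is $-\mathsf Ax$, which gives (a). Let $p^+=p=(p_1,p_2,0,\dots,0)$ be a boundary point with $p_1,p_2>0$. Let $p^-=-p$ and $\Pi=n(p)^\perp$.

By (8), in the $(x_1,x_2)$-plane the direction $-v$ lies strictly between $p$ and $n=n(p)$. Choose the unit tangent $e$ in this plane with $v\cdot e<0$. Then $\nu$ lies in the same plane, and $\nu\cdot e=1$. From

$$
0=\nu\cdot v=v\cdot e+(\nu\cdot n)(v\cdot n)
$$

we get $\nu\cdot n<0$. Since $p$ and $n$ lie on opposite sides of $\mathbb Rv$, it follows that $\nu\cdot p>0$.

For a constant $c_N>0$,

$$
\nu\cdot\nabla^2\Gamma(z)v=-c_N|z|^{-N-2}(\nu\cdot z)(v\cdot z).
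$$

This is positive for $z=e$, which is (b). It is also positive for $z=2p$. This gives (c), because $\bar b(p^-)$ is a negative multiple of $v$.

The ellipsoid in (d) has axes $v\pm e$, with semi-axes $(1\pm v\cdot e)^{1/2}$. By (8), the corresponding eigenvalues satisfy $\mu_+>\mu_-$. Thus $\nu\cdot\mathsf A_Kv=(\mu_+-\mu_-)/2>0$.

Now cut off two small caps by hyperplanes parallel to $\Pi$, and move $p^\pm$ to the centres of the new faces. The strict inequalities persist. Finally, place the set at the centre of $B$ and shrink it by a factor $\rho$. By (4), restoring $G$ changes the field and $M(p^+,p^-)$ by relative errors $O(\rho)$. So (a)–(d) hold for small $\rho$. ∎

**Order of the constants.** Fix the core, a number $\gamma\in(0,1/7]$, and $P=10^7N^2$. We then choose, in this order:

1. a small $\delta$ and a large $R$, according to the strict inequalities of Lemma 3;
2. a small time $T$;
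3. a large number $L$;
4. a small length $r_1$.

Positive constants $c,C$ never depend on $T$, $L$, $r_1$, $\varepsilon$ or the comb considered. The symbol $o(1)$ denotes a quantity that tends to $0$ as $r_1\to0$, uniformly over the combs, times and viscosities considered.

Let $\mathcal B$ be the set of vector fields on $\bar B$ that satisfy (5) and $\|b-\bar b\|_\infty\le\delta$. It is convex and compact in $C(\bar B)$.

### 3.2. Combs

Fix $b\in\mathcal B$. A comb is specified by a centre $x_0$ on a flat face, at distance $o(1)$ from $p^+$ or $p^-$, a radius $r\le r_1$, a period $\lambda\le r^2$ and a slope $\kappa$. We put

$$
\ell=r^{1+\gamma},\qquad\theta=\frac{\lambda}{20r},
$$

and require $r^C\le\kappa\le\theta$.

Use affine coordinates $x=x_0+\xi v_0+z$, where $v_0=b(x_0)/|b(x_0)|$ and $z\in\Pi$. Locally $E_0=\{\xi>0\}$. Define an ellipsoid, a lens and a box:

$$
K=\{\xi^2+|z|^2<r^2\},\qquad K'=\{(|\xi|+\ell)^2+|z|^2<r^2\},\qquad D=\{|\xi|+|z|<2r\}.
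$$

Then $K'\subset K\subset D$ and $\operatorname{dist}(K,D^c)\ge cr$. Dilates of these sets are taken about $x_0$.

Let $\tilde b=b*\varphi_{\kappa^2}$. By (5), $|\tilde b-b|=o(\kappa)$ and $|\nabla\tilde b|\le C\log(1/r)$. Near $D$, let $\zeta$ be the smooth solution of

$$
\tilde b\cdot\nabla\zeta=0,\qquad\zeta=e\cdot z\ \text{ on }\{\xi=0\}.
$$

The flow of $\tilde b$ reaches $\{\xi=0\}$ in time $O(r)$, and its differential is $\mathrm{Id}+O(\omega(r))$. Also $\tilde b=b(x_0)+O(\omega(r))$ there. Hence the phase $\Phi=(\zeta-\kappa\xi)/\lambda$ satisfies

$$
\lambda\nabla\Phi=\nu_0+O(r^{1/2}),\qquad-C\kappa\le\lambda\,b\cdot\nabla\Phi\le-c\kappa. \tag{9}
$$

Here $\nu_0=\nabla(e\cdot z)$ is a constant vector, and $\nu_0\cdot e=1$.

To *insert the comb* means to replace $E_0\cap K'$ by

$$
K'\cap\bigcup_{j\in\mathbb Z}\Big\{(j-\tfrac12)\lambda-\theta\xi<\zeta<j\lambda+\kappa\xi\Big\}.
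$$

We call $\Sigma=K'\cap\{\Phi\in\mathbb Z\}$ the *sensitive faces*. On them $n=\nabla\Phi/|\nabla\Phi|$. On the opposite faces of the layers, $\Phi$ is within $1/10$ of a half-integer.

The resulting set $E$ satisfies

$$
-C\kappa\le b\cdot n\le-c\kappa\ \text{ on }\Sigma,\qquad b\cdot n\le-c\theta\ \text{ on }(\partial E\cap\bar K)\setminus\Sigma. \tag{10}
$$

On the faces of the layers, this follows from $b\cdot\nabla\zeta=o(\kappa)$ and $c\le b\cdot\nabla\xi\le C$. On the flat face it follows from Lemma 3(a).

On $\partial K'$, use $|b\cdot\nabla z|\le C\omega(r)=o(\ell/r)$. It shows that $b$ enters $K'$ where $\xi<0$ and leaves it where $\xi>0$, with normal component at least $c\ell/r\ge c\theta$ in absolute value. The exterior of $K'$ is empty in the first case and full in the second. This proves (10).

The faces are uniformly Lipschitz graphs, with spacing comparable to $\lambda$. Hence, for every ball $B(y,\rho)$,

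$$
\mathcal H^{N-1}\big(\partial E\cap3D\cap B(y,\rho)\big)\le C\rho^{N-1}(1+\rho/\lambda). \tag{11}
$$

In particular, the comb has perimeter at most $Cr^N/\lambda$. Summing (11) over dyadic shells gives, for small $h<s$,

$$
\int_{\partial E\cap\bar K\cap\{h<|x-y|<2s\}}|x-y|^{1-N}\,d\mathcal H^{N-1}(x)\le C\big(\log(1/h)+s/\lambda\big). \tag{12}
$$

### 3.3. Arrangement of the combs

For $k\ge1$ set

$$
r_{k+1}=r_k^P,\qquad h_k=r_{k+1}^{1000N},\qquad\varrho_k=r_{k+1}^{0.24},
$$

$$
m_k=\Big\lfloor\frac{\gamma\log(1/r_k)}{\log L}\Big\rfloor,\qquad\tau_{k,j}=L^{j-1}r_k^{1+3\gamma}.
$$

Generation $k$ consists of the following combs.

| Type | Centre | Radius | Period | Slope $\kappa$ |
|---|---|---|---|---|
| Amplifiers, $1\le j\le m_k$ | $p^++(j+1)Rr_ke$ | $r_k$ | $\tau_{k,j}^2$ | $h_k$ |
| One starter | $p^++Rr_ke$ | $r_k$ | $r_k^{1400N}$ | $\theta$ |
| Inhibitors | the points of $Z_k$ | $\varrho_k$ | $r_{k+1}^{0.7}$ | $\theta$ |

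Here $Z_k$ is a maximal $R\varrho_k$-separated subset of $(p^-+\Pi)\cap B(p^-+Rr_ke,r_k)$. Its cardinality is comparable to $(r_k/\varrho_k)^{N-1}$.

The distance between any two centres is at least $R/2$ times the larger of the two radii. Thus the sets $3D$ are disjoint. The combs accumulate only at $p^\pm$.

For Theorem A we insert all the combs. For Theorem B we omit the inhibitors and some or all of the starters. Everything in Sections 3–5 holds, with the same constants, after these omissions.

**Lemma 4.** *There is $b_0\in\mathcal B$ such that the set $E$ built from $b_0$ has field $b_0$. For any such $b_0$, the function $1_E$ is a stationary entropy solution.*

*Proof.* Let $E[b]$ be the set built from $b$. For each comb, $v_0$ and $\zeta$ depend continuously on $b$, and the bounding surfaces have measure zero. The total volume of the combs of generation at least $k$ tends to $0$ as $k\to\infty$, uniformly in $b$. So $b\mapsto1_{E[b]}$ is continuous from $\mathcal B$ to $L^1$.

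Since $|E[b]\triangle E_0|=o(1)$, the field of $1_{E[b]}$ lies in $\mathcal B$. Schauder's theorem gives a fixed point $b_0$.

By (10) and Lemma 3(a), $b_0\cdot n\le0$ on $\partial E$. Therefore $\int_E\operatorname{div}(b_0\phi)\le0$ for smooth $\phi\ge0$ vanishing near $p^\pm$. Cutting off balls of radius $\rho$ around $p^\pm$ costs $O(\rho^{N-1})$, so the inequality holds for all smooth $\phi\ge0$.

Normalize $q(0)=0$. For $u=1_E$, the left side of (2), tested against $\phi$, equals $-q(1)\int_E\operatorname{div}(b_0\phi)$. Since $q(1)=-\int_0^1g\eta''\le0$, this is nonpositive. ∎

## 4. Interaction between combs

From now on $u$ solves (1) with this datum $1_E$, and $h$ is a number with $\sqrt\varepsilon\le h\le r_1$. By Lemma 1, we can choose $T$ so that $|\beta|\le\delta$ on $[0,T]\times\bar B$. All times below lie in $[0,T]$.

Index the combs by $i$, with centres $x_i$. Let $\chi_i$ be a standard cutoff, equal to $1$ on $D_i$ and supported in $2D_i$. The *activity* of a comb is the nondecreasing function

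$$
a_i(t)=\int_0^t\!\!\int_{D_i}g(u).
$$

Let $A(t)$ be the total activity of all amplifiers and starters. Let $I_k(t)$ be the total activity of the inhibitors of generation $k$, and let $I=\sum_kI_k$.

**Lemma 5 (confinement).** *We have*

$$
\int_{\Omega\setminus\bigcup D_i}\big(|w(t)|+|J(t)|\big)\le C\omega(h), \tag{13}
$$

$$
\sum_{k\ge m}I_k(t)\le r_{m+1}^{0.48}+C\omega(h)\qquad(m\ge1). \tag{14}
$$

*Proof.* The sets $F^+=E_0\cup\bigcup D_i$ and $F^-=E_0\setminus\bigcup D_i$ have bounded perimeter, and $F^-\subset E\subset F^+$. On their conical faces $v_0\cdot n\le-c$. So $b(t)\cdot n\le0$ on $\partial F^\pm$ when $\delta$ is small.

Apply Lemma 2 with $W=1$. By conservation of mass, $X(t)-X(0)$ equals $2\int_{\Omega\setminus F^+}u$ for $F^+$, and $2\int_{F^-}(1-u)$ for $F^-$. This proves (13) for $w$. The bound for $J$ follows from $g(u)\le|w|$.

For (14), apply (6) to $\phi=\sum\xi_i\chi_i$, summed over the inhibitors of generation at least $m$. We have $|\nabla\phi|\le C$, and $b\cdot\nabla\phi\ge c$ on their boxes. Moreover,

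$$
\int|\phi|\le C\sum_{k\ge m}r_k^{N-1}\varrho_k^2=o(r_{m+1}^{0.48}).
$$

Together with (13), this gives (14). ∎

For $x\in\bar K_i$ and $j\ne i$, define the *signal* of comb $j$ by

$$
\beta_j(t,x)=\int_{D_j}M(x,y)J(t,y)\,dy.
$$

It satisfies

$$
|\beta_j(t,x)|\le C\,a_j(t)\,|x_i-x_j|^{-N}. \tag{15}
$$

If $i$ is an amplifier, then on $\Sigma_i$ we have

$$
\begin{aligned}
\beta_j\cdot n&\ge c\,a_j\,|x_i-x_j|^{-N}&&\text{if $j$ is an amplifier or a starter},\\
\beta_j\cdot n&\le-c\,a_j&&\text{if $j$ is an inhibitor}.
\end{aligned} \tag{16}
$$

Indeed, $n$ is close to $\nu/|\nu|$, and $b(t',y)$ is close to $\bar b(p^\pm)$ on $D_j$, with errors $O(\delta)+o(1)$. In the first case the direction of $x-y$ is $\pm e+O(1/R)$. So (16) follows from (4) and Lemma 3(b), (c).

Put $\lambda_*=h^{1/(1000N)}$, so that $\lambda_*^{-N}=h^{-0.001}$. Call a comb *coarse* if its period is at least $\lambda_*$. For a family $\mathcal F$ of coarse combs, write

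$$
D_{\mathcal F}=\bigcup_{i\in\mathcal F}D_i,\qquad K_{\mathcal F}=\bigcup_{i\in\mathcal F}\bar K_i,\qquad\beta^{\rm ext}=\sum_{j\notin\mathcal F}\beta_j.
$$

**Lemma 6 (splitting).** *For $x\in K_{\mathcal F}$,*

$$
\beta(t,x)=\int_{D_{\mathcal F}}\nabla_xG(x,y)\,w(t,y)\,dy+\beta^{\rm ext}(t,x)+O(h^{0.99}).
$$

*Proof.* Apply (6) to $\phi=(1-\sum_{\mathcal F}\chi_i)\nabla_xG(x,\cdot)$, whose $W^{1,\infty}$ norm is at most $C\lambda_*^{-N}$. By (13), the viscous term and all integrals outside the boxes are $O(\lambda_*^{-N}\omega(h))$. ∎

**Lemma 7 (melting).** *If a comb has period $\lambda=\varepsilon^{0.7}$ and radius $r\ge\varepsilon^{0.24}$, then its activity satisfies $a(r)\ge cr^{N+1}$.*

*Proof.* Put $t_0=\lambda^2/\varepsilon=\varepsilon^{0.4}=o(r)$ and

$$
\mathcal D=\varepsilon\int_0^{t_0}\!\!\int_{K/2}|\nabla u|^2.
$$

Let $\chi$ be a cutoff at scale $r$, equal to $1$ on $K/4$ and supported in $K/2$. Set $\phi=-\chi\sin(2\pi\Phi)$ and $Z(t)=\int u(t)\phi$.

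On each line of direction $e$ we have $\lambda\partial_e\Phi=1+o(1)$. On such a line the layers are the intervals $j-\frac12-d<\Phi<j$, for a constant $d$ with $|d|\le1/10$. The integral of $-\sin(2\pi\Phi)\,d\Phi$ over one of them is $(1+\cos2\pi d)/(2\pi)$. Hence $Z(0)\ge cr^N$.

Since $\kappa\le\varepsilon^{0.46}$, (9) and Lemma 1 give, for $t\le t_0$,

$$
t_0|b\cdot\nabla\phi|\le Ct_0\Big(\frac1r+\frac{\kappa+\omega(t_0)+\varepsilon}{\lambda}\Big)=o(1).
$$

By the first equality in (6) and Cauchy–Schwarz,

$$
|Z(t)-Z(0)|\le o(r^N)+C(r^N\mathcal D)^{1/2}\qquad(t\le t_0).
$$

On the other hand, $-\sin(2\pi\Phi)=\frac{\lambda}{2\pi}\partial_e\cos(2\pi\Phi)+o(1)$. Integrating by parts gives

$$
|Z(t)|\le C\lambda\int_{K/2}|\nabla u(t)|+o(r^N).
$$

The average of the right side over $[0,t_0]$ is again at most $C(r^N\mathcal D)^{1/2}+o(r^N)$. These three bounds on $Z$ imply $\mathcal D\ge cr^N$.

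Finally, use (7) with a smooth cutoff at scale $r$, equal to $1$ on $K/2$ and supported in $K$. After integrating the last term by parts, we obtain

$$
\int_Kg(u(t))\ge2\mathcal D-Ctr^{N-1}\qquad(t\ge t_0).
$$

Integrate this over $[t_0,c'r]$, with $c'$ a small constant. ∎

**Lemma 8 (freezing).** *Let $\mathcal F$ be a family of coarse combs, and let $t_*\le T$. Suppose that on $\partial E\cap K_{\mathcal F}$, for $t\le t_*$,*

$$
(b_0+\beta^{\rm ext})\cdot n\le-h^{0.98}+2h^{0.98}\,1_{\{t\le h^{0.48}\}}.
$$

*Then $X(t):=\int_{D_{\mathcal F}}|w(t)|\le h^{0.99}$ for $t\le t_*$.*

*Proof.* The function $X$ is continuous and $X(0)=0$. Consider the maximal interval starting at $0$ on which $X\le h^{0.99}$.

In Lemma 6, the part of the integral with $|x-y|\ge\lambda_*$ is at most $C\lambda_*^{1-N}X=o(h^{0.98})$. Hence, on $\partial E\cap K_{\mathcal F}$,

$$
(b\cdot n)_+\le C\int_{D_{\mathcal F}\cap B(x,\lambda_*)}\frac{|w(y)|\,dy}{|x-y|^{N-1}}+2h^{0.98}\,1_{\{t\le h^{0.48}\}}.
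$$

The ball $|x-y|<h$ contributes at most $Ch$. We bound the integral of the rest over $\partial E$ by Fubini and (12). On the flat faces, $b\cdot n<0$.

Apply Lemma 2 with $F=E$ and $W=\sum_{\mathcal F}\chi_i$. Both $\mathsf P$ and $\|W\|_{W^{1,\infty}}$ are at most $C/\lambda_*$, and $\nabla W$ vanishes on all boxes. Using (13), we get

$$
X(t)\le C\lambda_*^{-2}\omega(h)+C_1\log(1/h)\int_0^tX.
$$

The first term is at most $h^{0.998}$. We require $C_1T\le10^{-3}$, which completes the choice of $T$. Gronwall's lemma then gives $X\le h^{0.997}$. So the interval is all of $[0,t_*]$. ∎

## 5. Amplification

Put $\alpha_k=r_k^{5N}$. The following proposition passes activity from one generation to the preceding one.

**Proposition 9.** *Let $\varepsilon\le h_k^2$. If $A(r_{k+1})\ge\alpha_{k+1}$, then $A(r_k)\ge\alpha_k$.*

*Proof.* Suppose that $A(r_k)<\alpha_k$. Write

$$
r=r_k,\qquad h=h_k,\qquad\alpha=\alpha_{k+1},\qquad\Lambda=\log(1/h)\le C\log(1/r).
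$$

Then $\lambda_*=r_{k+1}$, so every comb of generation at most $k$ is coarse. We consider times $t\le r$.

**Step 1. The inhibitors are negligible.** We claim that, for $1\le m\le k$,

$$
A(t)\le r_{m+1}^{0.47}\quad\Longrightarrow\quad I_1(t)+\dots+I_m(t)\le h^{0.99}. \tag{17}
$$

Let $\mathcal F$ consist of the inhibitors of generation at most $m$. By (10), $b_0\cdot n\le-cr_{m+1}^{0.46}$ on $\partial E\cap K_{\mathcal F}$. By (14) and (15), up to time $t$,

$$
|\beta^{\rm ext}|\le CA(t)+Cr_m^{-N}\big(r_{m+2}^{0.48}+\omega(h)\big)\le Cr_{m+1}^{0.47}.
$$

So Lemma 8 applies and gives (17).

If $A(t)\le r_{k+1}^{0.47}$, use (17) with $m=k$, and (14) for the later generations. This gives $I(t)=o(\alpha)$.

Otherwise use (17) with $m=k-1$. This is allowed because $A(t)<\alpha_k$, and nothing is needed if $k=1$. With (14) we get $I(t)\le Cr_{k+1}^{0.48}=o(A(t))$. In both cases,

$$
I(t)\le o(1)\,(A(t)+\alpha). \tag{18}
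$$

By (13), it follows that $\|J(t)\|_{L^1}\le Cr^{5N}$.

**Step 2. The field in one amplifier.** Fix an amplifier $i$ of generation $k$, with period $\lambda=\tau^2$ and activity $a$. In Steps 2–5, $t\le L\tau$. By construction,

$$
\lambda\ge r^3,\qquad L\tau\le r^{1+2\gamma}=r^\gamma\ell.
$$

Since $r^{5N}\le\lambda^{N+1}$, Lemma 1 at scale $\lambda$ gives $|\beta|\le C\lambda$. By (9),

$$
|b\cdot\nabla\Phi|\le C\quad\text{in }K. \tag{19}
$$

Define the nondecreasing functions

$$
\sigma(t)=r^N\sum_{j\ne i}\frac{a_j(t)}{|x_i-x_j|^N},\qquad Y(t)=\sigma(t)+r^N\alpha,
$$

where the sum runs over amplifiers and starters. By the definition of $A$ and by (18),

$$
A\le a+Cr^{-N}\sigma,\qquad r^NI\le o(1)(a+Y). \tag{20}
$$

Put $s=\lambda/\ell$, so that $\lambda\le s\le r^{2\gamma}\ell$. Use Lemma 6 with $\mathcal F=\{i\}$. Then apply (6) and (13) to the test function $\chi_i\vartheta_s\nabla_xG$. On $\bar K$ we obtain

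$$
\beta=\beta^{\rm near}+\beta^{\rm far}+\beta^{\rm ext}+O(h^{0.99}), \tag{21}
$$

where

$$
\beta^{\rm near}=\int_D(1-\vartheta_s)\nabla_xG\,w\,dy,\qquad\beta^{\rm far}=\int_DM_sJ\,dy.
$$

All additive errors below are at most $r^{-10N}h^{0.99}\le h^{1/2}$. Note that $h^{1/2}=o(r^N\alpha)$.

**Step 3. A weighted upper bound.** The feedback will have a good sign only well inside $K$. We must therefore exclude concentration of activity elsewhere in $D$. Define

$$
W(x)=\Big(\frac{r}{\ell+\operatorname{dist}(x,K^c)}\Big)^{1/2},\qquad X(t)=\int_D|w|\,W,\qquad a_W(t)=\int_0^t\!\!\int_Dg(u)\,W.
$$

Then $c\le W\le r^{-\gamma/2}$, $|\nabla W|\le W/\ell$ and $a_W'\le X$. We claim that

$$
a_W(t)+\tau X(t)\le r^{-\gamma/4}\,Y(t). \tag{22}
$$

First, for $y\in D$ and $\lambda\le\rho\le Cr$,

$$
\int_{\partial E\cap\bar K\cap B(y,\rho)}W\le C\lambda^{-1}\rho^NW(y). \tag{23}
$$

To see this, let $\tilde W=(r/(\ell+\operatorname{dist}(\cdot,\partial K)))^{1/2}$. Then $\tilde W\le W$, with equality on $\bar K$. By (11) at scale $\lambda$, the left side of (23) is at most $C\lambda^{-1}\int_{B(y,2\rho)}\tilde W$.

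If $4\rho\le\ell+\operatorname{dist}(y,\partial K)$, then $\tilde W\le C\tilde W(y)$ on this ball. Otherwise, use the fact that the points of the ball within distance $d$ of $\partial K$ have volume at most $C\rho^{N-1}d$. The average of $\tilde W$ on the ball is then at most $C(r/\rho)^{1/2}\le C\tilde W(y)$. This proves (23).

We now have three estimates:

$$
\begin{aligned}
\int_{\partial E\cap\bar K}W|\beta^{\rm near}|&\le C(\Lambda+s/\lambda)X+h^{1/2}\le CX/\ell+h^{1/2},\\
\int_{\partial E\cap\bar K}W|\beta^{\rm far}|&\le C\Lambda\tau^{-2}a_W,\\
\int_{\partial E\cap\bar K}W|\beta^{\rm ext}|&\le C\tau^{-2}(\sigma+r^NI)\le C\tau^{-2}(a_W+Y).
\end{aligned} \tag{24}
$$

The first follows from (12), since $W$ varies by a bounded factor on balls of radius $2s$. The second follows by summing (23) over dyadic shells. The third follows from (15), (20), and (23) with $y=x_i$.

Since $b_0\cdot n\le0$, Lemma 2 with weight $W\chi_i$, together with (13), (21) and (24), gives

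$$
X(t)\le\frac C\ell\int_0^tX+\frac{C}{\tau^2}\int_0^t(\Lambda a_W+Y)+Ch^{1/2}.
$$

Because $t\le\ell$, Gronwall's lemma removes the first term at the cost of a constant.

Fix $t_1\le L\tau$. Integrating once more, we see that $f=a_W+Y(t_1)$ satisfies

$$
f(t)\le2Y(t_1)+C\Lambda\tau^{-2}\int_0^t(t-t')f(t')\,dt'\qquad(t\le t_1).
$$

Thus $f(t_1)\le2e^{CL\sqrt\Lambda}Y(t_1)$, and then $\tau X(t_1)\le CL\Lambda e^{CL\sqrt\Lambda}Y(t_1)$. Since $\Lambda\le C\log(1/r)$, this proves (22) when $r_1$ is small.

For $t\ge r_{k+1}$, the hypothesis, (20) and (22) give

$$
\alpha\le r^{-\gamma/4}(\sigma+r^N\alpha)+Cr^{-N}\sigma.
$$

Hence

$$
\sigma(t)\ge c\,r^N\alpha\qquad(t\ge r_{k+1}). \tag{25}
$$

**Step 4. The feedback is positive.** Let $\chi$ be a smooth cutoff with $|\nabla\chi|\le C/\ell$. Take it equal to $1$ where $\xi^2+|z|^2\le(r-3\ell)^2$, and supported where $\xi^2+|z|^2\le(r-2\ell)^2$. Its support lies in $K'$, and $\int_\Sigma\chi$ is comparable to $r^N/\lambda$.

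For $y\in D$ and $t'\le t$, put

$$
F(x)=\chi(x)M_s(x,y)\,b(t',y),\qquad\mathcal K(t',y)=\lambda\int_\Sigma F\cdot n.
$$

By (11), $|\mathcal K|\le C\Lambda$. We claim that, for a large constant $C_2$,

$$
\mathcal K(t',y)\ge c\qquad\text{if }\operatorname{dist}(y,K^c)\ge C_2\ell. \tag{26}
$$

In $K'$, the fractional part of $\Phi$ has distributional gradient $\nabla\Phi-n\,\mathcal H^{N-1}|_\Sigma$. Therefore

$$
\Big|\int_\Sigma F\cdot n-\int F\cdot\nabla\Phi\,dx\Big|\le\int|\operatorname{div}F|\le C\Big(\frac\Lambda\ell+\frac1s\Big)=o(1/\lambda).
$$

By (9) and the bound $\int|F|\le C\Lambda$, we get $\mathcal K=\nu_0\cdot\int F\,dx+o(1)$.

Let $y$ be as in (26). The functions $\chi$ and $1_K$ differ only on a shell of thickness $C\ell$ along $\partial K$. The integral of $|x-y|^{-N}$ over this shell is $O(1/C_2)$. By (4),

$$
\int\chi M_s\,dx=\int_K\nabla(\vartheta_s\nabla\Gamma)(x-y)\,dx+O(r+1/C_2).
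$$

Since $\vartheta_s(x-y)=1$ for $x\in\partial K$, the last integral equals

$$
\int_{\partial K}\nabla\Gamma(x-y)\otimes n=\nabla^2(\Gamma*1_K)(y)=\mathsf A_K.
$$

Thus $\mathcal K=\nu_0\cdot\mathsf A_Kb(t',y)+O(1/C_2)+o(1)$. Now (26) follows from Lemma 3(d) and the smallness of $\delta$.

On the part of $D$ not covered by (26), we have $W\ge cr^{-\gamma/2}$. The activity there is at most $Cr^{\gamma/2}a_W$. By (22),

$$
\int_\Sigma\chi\,\beta^{\rm far}\cdot n=\frac1\lambda\int_0^t\!\!\int_Dg(u)\,\mathcal K\ \ge\ \frac{ca-C\Lambda r^{\gamma/2}a_W}{\tau^2}\ \ge\ \frac{ca-o(1)Y}{\tau^2}.
$$

By (15), (16) and (20),

$$
\int_\Sigma\chi\,\beta^{\rm ext}\cdot n\ge\tau^{-2}\big(c\sigma-o(1)(a+Y)\big).
$$

By (22) and $\tau\le r^\gamma\ell$,

$$
X/\ell\le r^{3\gamma/4}\tau^{-2}Y. \tag{27}
$$

With (24), this controls $\beta^{\rm near}$. Finally, $b_0\cdot n\ge-Ch$ on $\Sigma$ by (10). Adding these estimates gives

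$$
\int_\Sigma\chi\,b\cdot n\ge\tau^{-2}\big(ca+c\sigma-o(1)Y\big). \tag{28}
$$

**Step 5. Growth.** Let $0\le\psi\le1$ be smooth and $1$-periodic, equal to $1$ on $\mathbb Z$ and supported within distance $1/4$ of $\mathbb Z$. Use (7) with $\phi=\chi\,\psi(\Phi)$.

By (19), $|\operatorname{div}(b\phi)|\le C/\ell$. Also $|Q(u)-\frac131_E|\le|w|$ and $|(gg')(u)|\le|w|$. Since $\phi$ vanishes on $\partial E\setminus\Sigma$,

$$
\int_E\operatorname{div}(b\phi)=\int_\Sigma\chi\,b\cdot n.
$$

The last term of (7) is $O(\sqrt\varepsilon/\lambda)$, and the one before it is nonnegative. Hence

$$
a'(t)\ge\int g(u(t))\phi\ge\int_0^t\Big(\frac13\int_\Sigma\chi\,b\cdot n-\frac{CX}{\ell}\Big)dt'-h^{1/2}.
$$

By (27) and (28),

$$
a'(t)\ge\tau^{-2}\int_0^t\big(ca+c\sigma-o(1)r^N\alpha\big)\,dt'-h^{1/2}.
$$

Let $t\ge\tau$. Since $\tau\ge2r_{k+1}$, (25) gives $\int_0^t\sigma\ge ctr^N\alpha$. This absorbs both negative terms, and we obtain

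$$
a'(t)\ge c_0^2\,\tau^{-2}\int_\tau^t\big(a(t')+\sigma(\tau)\big)\,dt'\qquad(\tau\le t\le L\tau).
$$

The constant $c_0>0$ does not depend on $L$. Comparison with the corresponding linear equation yields

$$
a(L\tau)\ge\big(\cosh(c_0(L-1))-1\big)\,\sigma(\tau). \tag{29}
$$

**Step 6. The chain.** Choose $L$ so large that

$$
R^{-N}\big(\cosh(c_0(L-1))-1\big)\ge L^{12NP/\gamma}.
$$

Write $a_j,\sigma_j,\tau_j$ for the quantities of the $j$-th amplifier of generation $k$. Then $\tau_{j+1}=L\tau_j$. Consecutive centres are at distance $Rr$, so $\sigma_{j+1}\ge R^{-N}a_j$.

Iterate (29), starting from (25). Since $L^{m_k}\ge r^{-\gamma}/L\ge r^{-\gamma/2}$ and $\alpha=r^{5NP}$,

$$
A(r)\ge a_{m_k}(L\tau_{m_k})\ge L^{12NPm_k/\gamma}\,\sigma_1(\tau_1)\ge c\,r^{-6NP+N+5NP}>1.
$$

This contradicts $A(r)<\alpha_k$. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

Insert all the combs, and let $E$ be given by Lemma 4.

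**The moving limit.** Let $k\ge2$ and $\varepsilon=\varepsilon_k^+:=r_k^{2000N}=h_{k-1}^2$. The starter of generation $k$ satisfies the assumptions of Lemma 7. So $A(r_k)\ge cr_k^{N+1}\ge\alpha_k$. Applying Proposition 9 to the generations $k-1,\dots,1$ gives

$$
\int_0^{r_m}\!\!\int_\Omega g(u^{\varepsilon_k^+})\ge r_m^{5N}\qquad(1\le m\le k). \tag{30}
$$

By the compactness theorem, a subsequence converges strongly to an entropy solution with datum $1_E$. We relabel this subsequence. The limit satisfies the bound in (30) for every $m$, and hence satisfies (3).

**The stationary limit.** Let $\varepsilon=\varepsilon_k^-:=r_{k+1}$ and $h=\sqrt\varepsilon$. Then $\lambda_*=r_k^{5000N}$. Let $\mathcal F$ consist of the amplifiers and starters of generation at most $k$, and the inhibitors of generation less than $k$. All of these are coarse. We check the hypothesis of Lemma 8 on $[0,T]$.

The boxes of generation greater than $k$ have total volume at most $r_{k+1}=h^2$. By (15), their total signal on $K_{\mathcal F}$ is at most $Cr_k^{-N}h^2\le h$.

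By (14) and (15), the signal of the inhibitors of generation $k$ is at most $Cr_k^{-N}h^{0.96}\le h^{0.9}$. By (10), $b_0\cdot n\le-c\lambda_*$ on $\partial E\cap K_{\mathcal F}$, except on the sensitive faces of the amplifiers. So the hypothesis holds away from those faces.

On those faces, (10) and (16) give

$$
(b_0+\beta^{\rm ext})\cdot n\le h-cI_k(t).
$$

Each inhibitor of generation $k$ satisfies the assumptions of Lemma 7. Therefore, for $t\ge\varrho_k=h^{0.48}$,

$$
I_k(t)\ge c\,(r_k/\varrho_k)^{N-1}\varrho_k^{N+1}=c\,r_k^{N-1}h^{0.96}\ge h^{0.97}.
$$

So the hypothesis holds on those faces too.

Lemma 8, (13) and the volume of the remaining boxes now give

$$
\sup_{t\le T}\|u^{\varepsilon_k^-}(t)-1_E\|_{L^1}\le h^{0.99}+C\omega(h)+Cr_k^N\longrightarrow0.
$$

Since $g(1_E)=0$, (3) shows that the two limits differ on every interval $(0,t)$. ∎

### Proof of Theorem B

Let $E^{(k)}$ be given by Lemma 4 when we insert all amplifiers, the starter of generation $k$, and no other comb. Let $b^{(k)}\in\mathcal B$ be its field. Along a subsequence, $b^{(k)}\to b$ uniformly.

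Let $E$ be built from $b$ using only the amplifiers. The volume of the $k$-th starter tends to zero. By the continuity shown in Lemma 4, $1_{E^{(k)}}\to1_E$ in $L^1$. Hence $b$ is the field of $1_E$, and $1_E$ is a stationary entropy solution.

As before, the solution with datum $1_{E^{(k)}}$ and viscosity $r_k^{2000N}$ satisfies (30). The compactness theorem gives an entropy solution $u$ with datum $1_E$ that satisfies (3).

For $t_0\ge0$, define $u_{t_0}(t)=1_E$ for $t\le t_0$ and $u_{t_0}(t)=u(t-t_0)$ for $t>t_0$. In the weak form of (2), the terms at time $t_0$ cancel. So $u_{t_0}$ is an entropy solution with datum $1_E$. These solutions are pairwise distinct, because (3) gives

$$
t_0=\inf\Big\{t:\int_0^t\!\!\int_\Omega g(u_{t_0})>0\Big\}.
$$

It remains to check the regularity of $1_E$. For an amplifier of generation $k$, let $f=(1_E-1_{E_0})1_D$. By (11),

$$
\|f\|_{L^1}\le Cr_k^N,\qquad\|f\|_{BV}\le Cr_k^N/\lambda\le Cr_k^{N-2-6\gamma}.
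$$

There are $m_k\le C\log(1/r_k)$ such amplifiers. If $N\ge3$, the $BV$ norms are summable because $6\gamma<1$. If $N=2$, then

$$
\|f\|_{W^{s,1}}\le C_s\|f\|_{L^1}^{1-s}\|f\|_{BV}^s\le C_s\,r_k^{2-(2+6\gamma)s}.
$$

These norms are summable if $\gamma$ was chosen with $(1+3\gamma)s<1$. ∎

### Scope

The datum in Theorem A has infinite perimeter. The moving solutions in Theorem B are not claimed to remain in $BV$. We do not decide uniqueness for $BV$ data when $N=2$, or for smooth data after shocks have formed.
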